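# The Hodge standard conjecture for the square of a K3 surface, via Hecke recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ito, Ito and Koshikawa that the square of a K3 surface satisfies the Hodge standard conjecture. Lift the surface arbitrarily to characteristic zero. By the pigeonhole principle, many Hecke translates of the lift are $p$-adically close to it, so they are lifts of the same surface. The Hodge isometries between these lifts specialize to all the cycles that are needed. The proof uses neither the Tate conjecture nor CM liftings, and it treats all characteristics and all heights at once.

## 1. Introduction

Let $Y$ be a smooth projective variety over a field $k$, and let $\ell$ be a prime invertible in $k$. Write $A^i_\ell(Y)$ for the $\mathbb Q$-span of the cycle classes in $H^{2i}(Y_{\bar k},\mathbb Q_\ell(i))$.

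**Theorem** (Ito–Ito–Koshikawa [IIK2]). *Let $X$ be a K3 surface over any field $k$, let $\ell$ be any prime invertible in $k$, and let $\mathscr L$ be any ample line bundle on $X^2=X\times X$. If $0\le i\le2$ and $0\ne\alpha\in A^i_\ell(X^2)$ satisfies $\alpha\cdot\mathscr L^{5-2i}=0$, then*
$$(-1)^i\,\alpha^2\cdot\mathscr L^{4-2i}>0 .$$

### Previous work

The only complete proof I know of is that of [IIK2]. It rests on the Tate conjecture for $X$, and on the CM lifting theorem and the Tate conjecture for $X^2$ proved in [IIK1]. These in turn use integral canonical models of Shimura varieties, the étaleness of the Kuga–Satake map in characteristic $p$, formal Brauer groups, and integral $p$-adic Hodge theory.

For $p\ge5$, Yang [Y] reproved the Tate conjecture for $X^2$ without CM liftings, using twisted derived equivalences and a finiteness argument. He still uses the Tate conjecture for $X$ and the étale period map to the integral canonical model.

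A recent preprint [O1] asserts the Hodge standard conjecture for abelian varieties. Transferring this to K3 surfaces would call for the algebraicity of the Kuga–Satake correspondence, whose announced proof [O2] has been withdrawn. Neither preprint is used here.

### What is new

The statement is that of [IIK2]. The proof is new, and it uses none of the results just listed.

The new idea is to run Tate's pigeonhole argument **modulo a high power of $p$** instead of modulo $p$. The Hecke translates it produces are then $p$-adically close to the chosen lift. The implicit function theorem, applied to the period map in characteristic zero, shows that they are K3 surfaces with the same reduction. So we need no information on the period map in characteristic $p$, and no endomorphism has to be lifted to a single surface.

Several ideas are borrowed.

- The pigeonhole argument is Tate's [T], in the group-theoretic form of Kisin [K] and Kisin–Madapusi Pera–Shin [KMS]. Yang [Y] applied it directly to squares of K3 surfaces.
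- Obtaining cycles from Buskin's theorem, and the sign from the Rosati involution, is the idea of [IIK1, IIK2]. The signature count in §2 also follows [IIK2].
- Step 2 of §4 follows Deligne [D2].

### Results used

Besides basic étale cohomology and specialization of cycles, we use the following. All of them also underlie the original proof.

1. **Lifting** (Deligne [D3]). A K3 surface over $\overline{\mathbb F}_p$ with an ample line bundle lifts, with that bundle, to a discrete valuation ring finite over $W(\overline{\mathbb F}_p)$.
2. **Hodge isometries** (Buskin [Bu]; a short proof is in [H2]). For complex projective K3 surfaces $Y',Y$, every Hodge isometry $H^2(Y',\mathbb Q)\to H^2(Y,\mathbb Q)$ is induced by an algebraic cycle with rational coefficients.
3. **Classical period theory in characteristic zero.** This means the local Torelli theorem [H1, Ch. 6], the algebraicity of period maps [Bo], and the Kuga–Satake Shimura variety [D1, D2], recalled in §3.
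4. **Classical facts on abelian varieties.** These are Mumford's moduli schemes [MFK, Ch. 7], the Néron–Ogg–Shafarevich criterion [ST], the positivity of the Rosati involution [M, §21], and the semisimplicity of Frobenius over finite fields.

## 2. Reduction to the construction of a group

Put $\mathbb F=\overline{\mathbb F}_p$. Let $X$ be a K3 surface over $\mathbb F$ with an ample class $h$, and put
$$P_\ell=h^\perp\subset H^2(X,\mathbb Q_\ell(1)).$$
This space has dimension $21$. The cup product identifies $\operatorname{End}(P_\ell)$ with $P_\ell\otimes P_\ell\subset H^4(X^2,\mathbb Q_\ell(2))$. The intersection form becomes
$$a\cdot b=\operatorname{Tr}(a\,b^{t}),\tag{1}$$
where $b^t$ is the adjoint of $b$ for the cup product.

Choose a model of $(X,h)$ over $\mathbb F_q$, and let $\varphi$ be the geometric Frobenius on $P_\ell$. Its characteristic polynomial $\chi$ can be read off from the zeta function, so it has rational coefficients and does not depend on $\ell$. Enlarge $q$ so that the roots of $\chi$ generate a torsion-free multiplicative group. Then $-1$ is not a root, and all positive powers of $\varphi$ have the same generalized eigenspaces. Let $r$ be the sum of the squares of the multiplicities of the roots of $\chi$.

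**Proposition.** *For some prime $\ell\neq p$ there is a group $\Gamma$ acting on $P_\ell$ by isometries such that:*

(a) *every element of $\Gamma$ acts as an algebraic correspondence on $X\times X$;*

(b) *for an embedding $\mathbb Q_\ell\subset\mathbb C$, the group $\Gamma$ preserves a positive definite Hermitian form on $P_\ell\otimes_{\mathbb Q_\ell}\mathbb C$;*

(c) *the image of $\Gamma$ spans an $r$-dimensional subspace of $\operatorname{End}(P_\ell)$.*

### Proof of the Theorem from the Proposition

Spread out $X$, $\mathscr L$ and a cycle representing $\alpha$ over a finitely generated $\mathbb Z[1/\ell]$-algebra, and specialize to a closed point. Specialization is an isomorphism of cohomology rings compatible with cycle classes. So we may assume $k=\mathbb F$.

*Positivity on $P_\ell\otimes P_\ell$.* Write $\ell_0$ for the prime given by the Proposition. Choose $\gamma_1,\dots,\gamma_r\in\Gamma$ that are linearly independent in $\operatorname{End}(P_{\ell_0})$, and cycles $c_1,\dots,c_r$ inducing them. Fix a point $o\in X$, and compose each $c_i$ on both sides with the projector
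$$\Delta-o\times X-X\times o-(h\times h)/h^2 .$$
The class of $c_i$ then lies in $P_\ell\otimes P_\ell$ for every $\ell\neq p$.

Let $*$ denote the adjoint for the Hermitian form in (b). Then $\gamma^t=\gamma^{-1}=\gamma^*$ for $\gamma\in\Gamma$, and (1) gives
$$c_i\cdot c_j=\operatorname{Tr}(\gamma_i\gamma_j^*).$$
Hence the matrix $(c_i\cdot c_j)$ is positive definite. Its entries are intersection numbers, so they are rational and independent of the prime.

Now let $\ell\ne p$ be arbitrary, and put $B=A^2_\ell(X^2)\cap(P_\ell\otimes P_\ell)$. Given $a\in B$, some power $\varphi^n$ commutes with $a$ and with all the $c_i$. The commutant of $\varphi^n$ has dimension at most $r$. The $c_i$ are linearly independent because their Gram matrix is invertible. Thus $a$ is a $\mathbb Q_\ell$-linear combination of the $c_i$, and the coefficients are rational because the numbers $a\cdot c_j$ are. So $B=\bigoplus_i\mathbb Qc_i$ is positive definite.

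*The signature count.* Let $\rho$ be the Picard number of $X$, and let $N=h^\perp\subset\operatorname{NS}(X)_{\mathbb Q}$. The space $N$ is negative definite of dimension $\rho-1$. The projectors onto $H^0$, $\mathbb Q_\ell h$, $P_\ell$ and $H^4$ are algebraic, so there is an orthogonal decomposition
$$A^2_\ell(X^2)=\langle o\times X,\;X\times o\rangle\oplus\mathbb Q(h\otimes h)\oplus(h\otimes N)\oplus(N\otimes h)\oplus B .$$
The first summand is a hyperbolic plane. Hence $A^2_\ell(X^2)$ is nondegenerate, with negative index $1+2(\rho-1)=2\rho-1$.

The case $i=0$ of the Theorem is trivial, and the case $i=1$ is the Hodge index theorem for divisors. Since $A^1_\ell(X^2)$ has dimension $2\rho$, the case $i=1$ shows that
$$W=\{\,D\cdot\mathscr L : D\in A^1_\ell(X^2),\ D\cdot\mathscr L^3=0\,\}$$
is negative definite of dimension $2\rho-1$. Therefore $W^\perp\subset A^2_\ell(X^2)$ is positive definite. It contains every $\alpha$ with $\alpha\cdot\mathscr L=0$, which proves the case $i=2$. ∎

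## 3. The Kuga–Satake tower

This section recalls standard material. For the facts in characteristic zero, see [D1], [D2, §§3–5] or [MP, §3]. Fix an isomorphism $\overline{\mathbb Q}_p\cong\mathbb C$. Let $\mathcal O\subset\overline{\mathbb Q}_p$ be the valuation ring, with residue field $\mathbb F$.

Let $\Lambda$ be a lattice of signature $(19,2)$, with Clifford algebra $H$. Put $V=\Lambda_{\mathbb Q}$ and $G=\operatorname{GSpin}(V)$. The group $G$ acts on $H_{\mathbb Q}$ by left multiplication. It acts on $V\subset\operatorname{End}(H_{\mathbb Q})$ by conjugation, through a surjection $G\to\operatorname{SO}(V)$ whose kernel is the scalars.

Let $\mathcal D$ be the domain of weight-zero Hodge structures of K3 type on $V$ polarized by the quadratic form. For a suitable symplectic form $\psi$ on $H$, the Kuga–Satake construction embeds the Shimura datum $(G,\mathcal D)$ in the Siegel datum of $(H_{\mathbb Q},\psi)$. The reflex field is $\mathbb Q$.

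Let $\ell\nmid 2p\operatorname{disc}(\psi)$ be a prime, and write $V_\ell=V\otimes\mathbb Q_\ell$ and $H_\ell=H\otimes\mathbb Q_\ell$. For $n\geq1$, let $U_n\subset G(\mathbb A_f)$ be the group of elements that preserve $H\otimes\widehat{\mathbb Z}$ and act trivially on $H/\ell^n$. Let $S_n$ be the canonical model of level $U_n$, base changed to $\mathbb Q_p$. It is a smooth variety with
$$S_n(\mathbb C)=G(\mathbb Q)\backslash\bigl(\mathcal D\times G(\mathbb A_f)\bigr)/U_n .$$
Put $S=S_1$ and $S_\infty=\varprojlim S_n$. The group $G(\mathbb Q_\ell)$ acts on the $\mathbb Q_p$-scheme $S_\infty$ on the right. The map $S_\infty\to S$ is a pro-étale torsor under the $\ell$-component $U$ of $U_1$, which is compact.

The variety $S$ carries a polarized abelian scheme $A$ and a lisse sheaf $\mathbb V$. The rational Tate module of $A$ and the sheaf $\mathbb V$ are obtained from this torsor and the representations $H_\ell$ and $V_\ell$ of $U$. In particular, both are trivialized on $S_\infty$.

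Over $\mathbb C$, the sheaf $\mathbb V$ comes from a variation of rational Hodge structures $(V_s)_{s\in S(\mathbb C)}$. A point $y\in S_\infty(\mathbb C)$ above $s$ thus identifies $V_s\otimes\mathbb Q_\ell$ with $V_\ell$. Hecke translates are related as follows.

> **(H)** Let $g\in G(\mathbb Q_\ell)$, and let $s,s'\in S(\mathbb C)$ be the images of $y$ and $yg$. There is a rational Hodge isometry $V_{s'}\to V_s$ which, in the trivializations given by $yg$ and $y$, is $g\colon V_\ell\to V_\ell$.

Indeed, if $y=[x,a]$, then $yg=[x,ag]$. Both Hodge structures are $(V,x)$, the two trivializations are $a_\ell g$ and $a_\ell$, and the isometry is the identity of $V$.

We need only the naive integral model, as in [KMS, §1.3]. Its singularities play no role.

**Lemma.** *The torsor $S_\infty\to S$ extends to a pro-étale $U$-torsor $\mathcal S_\infty\to\mathcal S$, with $\mathcal S$ separated and of finite type over $\mathbb Z_p$. The polarized abelian scheme $A$, the trivialization of its Tate module, and the action of $G(\mathbb Q_\ell)$ all extend. Moreover:*

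(i) *If $K/\mathbb Q_p$ is finite, $s\in S(K)$, and $A_s$ has good reduction, then $s\in\mathcal S(\mathcal O_K)$.*

(ii) *If $g\in G(\mathbb Q_\ell)$ fixes $\bar y\in\mathcal S_\infty(\mathbb F)$, then $g$ acts on $H_\ell$ as an element $u\in\operatorname{End}(A_{\bar y})\otimes\mathbb Q$ with $u^\dagger u\in\mathbb Q_{>0}$. Here $\dagger$ is the Rosati involution.*

*Proof.* Let $\mathcal A_n$ be Mumford's moduli scheme over $\mathbb Z_p$ of polarized abelian schemes of the relevant dimension and degree, with symplectic level $\ell^n$ structure. The map $S_n\to\mathcal A_{n,\mathbb Q_p}$ is finite, by [D1, 1.15]. Let $\mathcal S_n$ be the normalization of $\mathcal A_n$ in $S_n$, and put $\mathcal S=\mathcal S_1$ and $\mathcal S_\infty=\varprojlim\mathcal S_n$. Since $\mathcal S$ is finite over $\mathcal A_1$, (i) holds.

The scheme $\mathcal S\times_{\mathcal A_1}\mathcal A_n$ is finite étale over $\mathcal S$, hence normal. Since $G$ acts faithfully on $H_{\mathbb Q}$, its generic fibre contains $S_n$ as an open and closed subscheme. So $\mathcal S_n$ is open and closed in it, and is an étale $U_1/U_n$-torsor over $\mathcal S$.

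An element $g\in G(\mathbb Q_\ell)$ acts on $\varprojlim\mathcal A_n$ in the usual way. It replaces an abelian scheme by the $\ell$-power quasi-isogenous one with Tate module $g(H\otimes\mathbb Z_\ell)$, composes the level structure with $g$, and rescales the polarization by a power of $\ell$. This is compatible with the action on $S_\infty$, so it passes to the normalization $\mathcal S_\infty$. At a fixed point, the quasi-isogeny is a self-quasi-isogeny preserving the polarization up to a power of $\ell$. This proves (ii). ∎

## 4. Proof of the Proposition

### Step 1. Choice of a lift and of $\ell$

Embed $X$ in projective space, over $\mathbb F_q$, by a large multiple of $h$. Let $M$ be the open subscheme of the Hilbert scheme over $\mathbb Z_p$ that parametrizes K3 surfaces of this degree embedded by a complete linear system. Let $\mathcal X\to M$ be the universal family.

By Deligne's lifting theorem, $[X]$ lies in the closure of the generic fibre of $M$. So there is a point $m\in M(\mathcal O)$ reducing to $[X]$. Let $\Lambda$ be the primitive cohomology lattice of the complex surface $\mathcal X_{m,\mathbb C}$, with the sign of the form reversed. We apply §3 to this lattice.

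Choose a prime $\ell\nmid2p\operatorname{disc}(\Lambda)\operatorname{disc}(\psi)$ such that $\chi$ splits over $\mathbb Q_\ell$, and $\lambda-1$ is an $\ell$-adic unit for every root $\lambda\ne1$. Any large prime that splits completely in the splitting field of $\chi$ will do. Let $E_\lambda\subset P_\ell$ be the generalized eigenspaces of $\varphi$. We claim that $E_1$ is nondegenerate and that
$$\text{either }\dim E_1=1,\text{ or }\dim E_1\ge3\text{ and }E_1\text{ contains a nonzero isotropic vector.}\tag{2}$$

For $\lambda\ne1$, the spaces $E_\lambda$ and $E_{1/\lambda}$ are distinct, totally isotropic and dual to each other. So $E_1$ is nondegenerate of odd dimension. By the choice of $\ell$, the orthogonal projector onto $E_1$ lies in $\mathbb Z_\ell[\varphi]$. It therefore preserves the unimodular lattice $\Lambda\otimes\mathbb Z_\ell\subset P_\ell$, and $E_1$ contains a unimodular lattice. As $\ell$ is odd, such a lattice is isotropic when its rank is at least $3$. This proves (2).

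Below, $K\subset\overline{\mathbb Q}_p$ is a finite extension of $\mathbb Q_p$ whose residue field contains $\mathbb F_q$, with $m\in M(\mathcal O_K)$. We enlarge $K$ finitely many times, and replace $\varphi$ by the Frobenius of its residue field. This changes neither $r$ nor the generalized eigenspaces. Let $\mathbb P$ be the lisse sheaf on $M$ formed by the primitive parts of $H^2(-,\mathbb Q_\ell(1))$ of the fibres.

### Step 2. The period map

The complex variety $M_{\mathbb C}$ is smooth, and its family is versal for polarized deformations [H1, Ch. 5]. The image of $G(\mathbb Q)\cap U_1$ in $\operatorname{O}(\Lambda)$ has finite index. Hence the component of $M_{\mathbb C}$ containing $m$ has a connected finite étale cover $T$ whose monodromy lies in this image. Choose $t\in T$ above $m$.

We obtain a period map $j\colon T\to S_{\mathbb C}$, which identifies the primitive cohomology of the family with the pullback of the variation $(V_s)$. The map $j$ is algebraic by Borel's theorem, and smooth by the local Torelli theorem. Write
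$$\beta\colon j^*\mathbb V\xrightarrow{\ \sim\ }\mathbb P|_T$$
for the resulting isometry of $\ell$-adic sheaves.

After enlarging $K$, we may assume that $T$, $T\to M_K$, $j$ and $t$ are defined over $K$. We may assume the same of $\beta$, for the following reason. Since $j$ dominates a component of $S_{\mathbb C}$, the geometric monodromy group has finite index in $\operatorname{O}(\Lambda)$. It therefore acts absolutely irreducibly, and $\pm\beta$ are the only isometries between the two sheaves over $\overline K$. So $\beta$ descends to an extension of degree at most two.

Put $s=j(t)\in S(K)$, and choose $y\in S_\infty(\overline K)$ above $s$. Define $\theta\colon\operatorname{Gal}(\overline K/K)\to U$ by
$$\sigma(y)=y\,\theta(\sigma).$$
Acting on $H_\ell$, this is the rational Tate module of $A_s$. Acting on $V_\ell$, it is the primitive cohomology of $\mathcal X_t$, which is unramified.

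Inertia therefore acts on $H_\ell$ by scalars $c\equiv1\pmod\ell$. The Weil pairing gives $c^2=1$, so $c=1$. Thus $\theta$ is unramified and $A_s$ has good reduction. By Lemma (i), we have $s\in\mathcal S(\mathcal O_K)$, and hence $y\in\mathcal S_\infty(\mathcal O)$.

Use $y$, $\beta$ and specialization to identify $V_\ell$ with $P_\ell$. Let $\Phi\in U$ be the image under $\theta$ of geometric Frobenius. It topologically generates the image of $\theta$, and it acts on $V_\ell$ as $\varphi$. It is semisimple on $H_\ell$, so $\varphi$ is semisimple on $V_\ell\subset\operatorname{End}(H_\ell)$.

### Step 3. Definition of $\Gamma$

The map $T\to(M\times\mathcal S)_K$ is finite, because $T\to M_K$ is. Let $\mathcal T$ be the normalization of $(M\times\mathcal S)_{\mathcal O_K}$ in $T$. It is a normal integral scheme with generic fibre $T$, finite over $(M\times\mathcal S)_{\mathcal O_K}$. Since $m$ and $s$ are integral points, $t\in\mathcal T(\mathcal O_K)$.

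The sheaves $\mathbb P$ and $\mathbb V$ pull back from $M$ and $\mathcal S$ to lisse sheaves on $\mathcal T$. By normality, $\pi_1(T)\to\pi_1(\mathcal T)$ is surjective. So $\beta$ extends to $\mathcal T$.

Let $\Omega\subset\mathcal T(\mathcal O_K)$ be the set of points with the same reduction as $t$. It is open in $T(K)$ for the $p$-adic topology. Since $j$ is smooth, the implicit function theorem shows that $j(\Omega)$ is open in $S(K)$. Hence there is an integer $\nu\ge1$ such that
$$s'\in\mathcal S(\mathcal O_K),\quad s'\equiv s\pmod{p^\nu}\quad\Longrightarrow\quad s'\in j(\Omega).\tag{3}$$

Let $Z$ be the centralizer of $\Phi$ in $G(\mathbb Q_\ell)$, and define
$$\boxed{\ \Gamma=\{\gamma\in Z:\ y\gamma\equiv y \pmod{p^\nu}\}.\ }$$
This is the stabilizer in $Z$ of a point of $\mathcal S_\infty(\mathcal O/p^\nu)$, so it is a group. It acts by isometries on $V_\ell=P_\ell$.

For $z\in Z$, let $s_z\in\mathcal S(\mathcal O)$ be the image of $yz$. We have $\sigma(yz)=y\theta(\sigma)z=yz\,\theta(\sigma)$ with $\theta(\sigma)\in U$. So $s_z$ is Galois invariant, that is,
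$$s_z\in\mathcal S(\mathcal O_K).\tag{4}$$

### Step 4. Proof of (a)

Let $\gamma\in\Gamma$. By (3) and (4), $s_\gamma=j(t')$ for some $t'\in\Omega$. Both $\mathcal X_{t'}$ and $\mathcal X_t$ are lifts of $X$.

By (H), there is a Hodge isometry from the primitive cohomology of $\mathcal X_{t',\mathbb C}$ to that of $\mathcal X_{t,\mathbb C}$ which equals $\gamma$ in the trivializations given by $y\gamma$ and $y$. Extend it to $H^2$ by matching the hyperplane classes. By Buskin's theorem it is induced by a cycle. This cycle is defined over a finite extension of $K$, and it specializes to a cycle $c$ on $X\times X$.

It remains to identify the action of $c$. The isometry $\beta$ trivializes $\mathbb P$ on the whole scheme $\mathcal T\times_{\mathcal S}\mathcal S_\infty$. The two $\mathcal O$-points $(t',y\gamma)$ and $(t,y)$ of this scheme have the same reduction. So the two trivializations specialize to the same identification $V_\ell=P_\ell$. Hence $c$ acts on $P_\ell$ as $\gamma$.

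### Step 5. Proof of (b)

Let $\bar y\in\mathcal S_\infty(\mathbb F)$ be the reduction of $y$. By positivity of the Rosati involution, the group
$$J=\{u\in\operatorname{End}(A_{\bar y})\otimes\mathbb R:\ u^\dagger u=1\}$$
is compact. Fix any embedding $\mathbb Q_\ell\subset\mathbb C$. Then $J$ acts continuously on $H_\ell\otimes_{\mathbb Q_\ell}\mathbb C$. Its action by conjugation on $\operatorname{End}(H_\ell\otimes\mathbb C)$ preserves a positive definite Hermitian form.

Every $\gamma\in\Gamma$ fixes $\bar y$. By Lemma (ii), it acts on $H_\ell\otimes\mathbb C$ as a positive real multiple of an element of $J$. So conjugation by $\gamma$ preserves the Hermitian form. Restricting the form to the $\Gamma$-stable subspace $V_\ell\otimes\mathbb C$ proves (b).

### Step 6. The pigeonhole argument

We show that
$$Z\subset\Gamma\, C\quad\text{for some compact subset }C\subset G(\mathbb Q_\ell).\tag{5}$$
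All congruences in this step are modulo $p^\nu$.

The set $\mathcal S(\mathcal O_K/p^\nu)$ is finite. By (4), there are $z_1,\dots,z_d\in Z$ such that every $s_z$ is congruent to some $s_{z_i}$. Since $\mathcal S_\infty\to\mathcal S$ is a $U$-torsor, we then have
$$yz\equiv yz_iu\quad\text{for a unique }u\in U.$$
Applying a geometric Frobenius element of $\operatorname{Gal}(\overline K/K)$ gives $yz\Phi\equiv yz_i\Phi u$. Acting instead by $\Phi$ on the right gives $yz\Phi\equiv yz_iu\Phi$. As $U$ acts freely, $\Phi u=u\Phi$.

Thus $z(z_iu)^{-1}$ lies in $Z$ and fixes $y$ modulo $p^\nu$, so it lies in $\Gamma$. This proves (5) with $C=\bigcup_i z_iU$.

### Step 7. Proof of (c)

Let $b\in\operatorname{End}(V_\ell)$ commute with $\Gamma$. We show that $b\in\mathbb Q_\ell[\varphi]$.

Let $e\in E_\lambda$ be a nonzero isotropic vector. Choose an isotropic $f\in E_{1/\lambda}$ that is not orthogonal to $e$, scaled so that $ef+fe=1$ in the Clifford algebra. The element
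$$z=\ell\,ef+fe\in G(\mathbb Q_\ell)$$
acts on $V_\ell$ by $e\mapsto\ell e$ and $f\mapsto\ell^{-1}f$, and trivially on $\langle e,f\rangle^\perp$. Conjugation by $\Phi$ fixes $ef$ and $fe$, so $z\in Z$.

By (5), the endomorphisms $z^{-n}bz^n$, for $n\in\mathbb Z$, all lie in the compact set $\{g^{-1}bg:g\in C\}$. Conjugation by $z$ is diagonalizable on $\operatorname{End}(V_\ell)$, and its eigenvalues are powers of $\ell$. Boundedness therefore forces $b$ to commute with $z$. In particular, $b$ preserves the line $\mathbb Q_\ell e$.

So every isotropic eigenvector of $\varphi$ is an eigenvector of $b$. By (2), there are three cases.

- If $\lambda\ne1$, every vector of $E_\lambda$ is isotropic, so $b$ is scalar on $E_\lambda$.
- If $\dim E_1\ge3$, the isotropic lines of $E_1$ are Zariski dense in an irreducible quadric spanning $E_1$. They lie in the union of the finitely many eigenspaces of $b$, hence in one of them. So $b$ is scalar on $E_1$.
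- If $\dim E_1=1$, then $E_1$ is the common fixed space of the elements $z$ above. So $b$ preserves this line.

Thus $b\in\mathbb Q_\ell[\varphi]$. Since $\Gamma\subset Z$, the commutant of $\Gamma$ is exactly $\mathbb Q_\ell[\varphi]$.

By (b), $V_\ell\otimes\mathbb C$ is a semisimple representation of $\Gamma$. By the double commutant theorem, $\Gamma$ spans the commutant of $\varphi$. This commutant has dimension $r$, because $\varphi$ is semisimple. This proves (c), and completes the proof of the Proposition and of the Theorem. ∎

**Remark.** The argument of §2 also shows that $c_1,\dots,c_r$ span the Tate classes in $P_\ell\otimes P_\ell$ for every $\ell\ne p$. So the part of the Tate conjecture for $X^2$ that goes beyond divisors, which is an input in [IIK2], is a by-product here.

## References

[Bo] A. Borel, *Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem*, J. Differential Geom. 6 (1972), 543–560.

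[Bu] N. Buskin, *Every rational Hodge isometry between two K3 surfaces is algebraic*, J. reine angew. Math. 755 (2019), 127–150.

[D1] P. Deligne, *Travaux de Shimura*, Séminaire Bourbaki, exp. 389, Lecture Notes in Math. 244, Springer, 1971.

[D2] P. Deligne, *La conjecture de Weil pour les surfaces K3*, Invent. Math. 15 (1972), 206–226.

[D3] P. Deligne, *Relèvement des surfaces K3 en caractéristique nulle*, Lecture Notes in Math. 868, Springer, 1981, 58–79.

[H1] D. Huybrechts, *Lectures on K3 Surfaces*, Cambridge University Press, 2016.

[H2] D. Huybrechts, *Motives of isogenous K3 surfaces*, Comment. Math. Helv. 94 (2019), 445–458; arXiv:1705.04063.

[IIK1] K. Ito, T. Ito, T. Koshikawa, *CM liftings of K3 surfaces over finite fields and their applications to the Tate conjecture*, Forum Math. Sigma 9 (2021); arXiv:1809.09604.

[IIK2] K. Ito, T. Ito, T. Koshikawa, *The Hodge standard conjecture for self-products of K3 surfaces*, arXiv:2206.10086.

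[K] M. Kisin, *Mod $p$ points on Shimura varieties of abelian type*, J. Amer. Math. Soc. 30 (2017), 819–914.

[KMS] M. Kisin, K. Madapusi Pera, S. W. Shin, *Honda–Tate theory for Shimura varieties*, Duke Math. J. 171 (2022), 1559–1614.

[MP] K. Madapusi Pera, *Integral canonical models for spin Shimura varieties*, Compos. Math. 152 (2016), 769–824.

[M] D. Mumford, *Abelian Varieties*, Oxford University Press, 1970.

[MFK] D. Mumford, J. Fogarty, F. Kirwan, *Geometric Invariant Theory*, 3rd ed., Springer, 1994.

[O1] OpenAI, *The rational Hodge conjecture for CM abelian varieties*, preprint, 30 September 2026, github.com/openai/math.

[O2] OpenAI, *Algebraicity of Kuga–Satake correspondences for K3 surfaces*, preprint, 3 October 2026; withdrawn 7 October 2026.

[ST] J.-P. Serre, J. Tate, *Good reduction of abelian varieties*, Ann. of Math. 88 (1968), 492–517.

[T] J. Tate, *Endomorphisms of abelian varieties over finite fields*, Invent. Math. 2 (1966), 134–144.

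[Y] Z. Yang, *The Tate conjecture for motivic endomorphisms of K3 surfaces over finite fields*, arXiv:2110.01350.
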